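\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\dr}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Cost of Relaxing Clustered and Level Planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Whether a clustered graph can be drawn without crossings is now known to be decidable in polynomial time. For a clustered graph that fails this test, Angelini et al.\ proposed to minimize the number of edge-edge, edge-region, and region-region crossings. One would hope for analogues of the fixed-parameter and approximation algorithms that exist for the ordinary crossing number.

We prove that, under standard assumptions, there are none. For every $\eps>0$, it is NP-hard, and W[1]-hard with respect to $k$, to distinguish the $n$-vertex clustered graphs that can be drawn with $k$ crossings from those that need more than $k\,n^{1-\eps}$. This holds for each type of crossing and for their sum, even if the underlying graph is a forest of stars. Under the Exponential Time Hypothesis the distinction cannot be made in $f(k)\,n^{o(k/\log k)}$ time, so guessing the crossings and running a planarity test is almost optimal for edge-edge and edge-region crossings. We also settle both questions for level graphs, that is, for the crossing minimization step of the Sugiyama method. That problem is W[1]-hard with respect to the number of crossings, is NP-hard to approximate within $n^{1-\eps}$, and can be approximated within $O(n\sqrt{\log n})$.
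\end{abstract}

\noindent\textsf{clustered planarity, level planarity, crossing minimization, inapproximability, W[1]-hardness}

\section{Introduction}

A \emph{clustered graph} $C(G,T)$ is a graph $G$ together with a rooted tree $T$ that has the vertices of $G$ as its leaves. The leaves below an internal node of $T$ form a \emph{cluster}. A drawing shows each cluster as a disk around its vertices, and it is \emph{c-planar} if edges and disks do not cross~\cite{fce}.

Many clustered graphs are not c-planar and have to be drawn anyway. Di Battista, Didimo, and Marcandalli~\cite{ddm} gave a planarization heuristic for them. Angelini, Da Lozzo, Di Battista, Frati, Patrignani, and Roselli~\cite{source} introduced \emph{$\dr{\alpha,\beta,\gamma}$-drawings}, which have $\alpha$ edge-edge, $\beta$ edge-region, and $\gamma$ region-region crossings. They bounded these numbers in the worst case and showed that minimizing them is NP-hard. At that time even the case $\alpha=\beta=\gamma=0$ was open. It has since been solved in polynomial time by Fulek and T\'oth~\cite{ft}, and more efficiently by Bl\"asius, Fink, and Rutter~\cite{bfr}.

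This leaves the question that motivates the model: if a clustered graph has a drawing with few crossings, can we find one? NP-hardness says little about this, as the following related problems show.

\begin{itemize}
\item The ordinary crossing number is NP-hard~\cite{gj}. However, a drawing with $k$ crossings can be found in $f(k)\,n^{O(1)}$ time~\cite{grohe,kr}, and graphs of bounded degree admit an $n^{o(1)}$-approximation~\cite{ct}.
\item In a \emph{level graph} each vertex must be drawn on a prescribed horizontal line. Minimizing crossings in level graphs is the central step of the Sugiyama method~\cite{stt}, and it is NP-hard for two levels~\cite{gj}. However, level planarity takes linear time~\cite{jl}, and the problem is fixed-parameter tractable in the number of crossings plus the number of levels~\cite{duj}. See~\cite{fomin} for recent bounds when the number of levels is fixed.
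\end{itemize}

In this paper we give a negative answer, both for clustered graphs and for level graphs with arbitrarily many levels. As far as we know, neither W[1]-hardness in the number of crossings nor a polynomial inapproximability factor was known for either class. Our results are listed below and summarized in Tab.~\ref{tab:results}; ETH stands for the Exponential Time Hypothesis.

\begin{enumerate}
\item Section~\ref{se:upper} contains three simple algorithms, against which the lower bounds are to be measured. The first finds a drawing with $k$ edge-edge and edge-region crossings in $n^{O(k)}$ time. The second lowers the worst-case bound on $\beta$ in~\cite{source} from $O(n^3)$ to the optimal $O(n^2)$. The third is an $O(n\sqrt{\log n})$-approximation for level graphs.

\item In Section~\ref{se:level} we show that, for planar level graphs, telling $k$ crossings from $k\,n^{1-\eps}$ is NP-hard and W[1]-hard (Theorem~\ref{th:level}). Hence the exponent of the approximation ratio is optimal. The same construction applies to edge-edge crossings in flat clustered graphs (Theorem~\ref{th:flat}).

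\item In Section~\ref{se:clustered} we prove the main result (Theorem~\ref{th:main}). For clustered graphs the same gap is hard for all three types of crossings at once, and ETH excludes running time $f(k)\,n^{o(k/\log k)}$.
\end{enumerate}

\begin{table}[tb]
\centering
\small
\begin{tabular}{|l||c|c||c|c|}
\hline
 & \multicolumn{2}{c||}{approximation ratio} & \multicolumn{2}{c|}{time for $k$ crossings}\\ \cline{2-5}
 & achievable & NP-hard & achievable & excluded by ETH\\ \hline\hline
level graphs & $O(n\sqrt{\log n})$ & $n^{1-\eps}$ & $n^{O(k)}$ & $f(k)\,n^{o(\sqrt k)}$\\ \hline
flat clustered graphs, $\alpha$ & $O(n^2)$ & $n^{1-\eps}$ & $n^{O(k)}$ & $f(k)\,n^{o(\sqrt k)}$\\ \hline
clustered graphs, $\alpha$ or $\beta$ & $O(n^2)$ & $n^{1-\eps}$ & $n^{O(k)}$ & $f(k)\,n^{o(k/\log k)}$\\ \hline
clustered graphs, $\gamma$ & & $n^{1-\eps}$ & & $f(k)\,n^{o(k/\log k)}$\\ \hline
clustered graphs, $\alpha+\beta+\gamma$ & $O(n^2)$ & $n^{1-\eps}$ & & $f(k)\,n^{o(k/\log k)}$\\ \hline
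\end{tabular}
\caption{Crossing minimization for planar underlying graphs. The ratios $O(n^2)$ come from a c-planarity test followed by a worst-case drawing algorithm. The bounds $n^{O(k)}$ come from guessing the crossings; for clustered graphs they refer to laminar drawings (Section~\ref{se:prelim}).}
\label{tab:results}
\end{table}

The reductions rest on two ideas. The first is that a path which zigzags through the levels can cross another path at any place from an arbitrary list, and nowhere else. A single crossing thus encodes a choice among polynomially many values. Crossings that are consecutive along a path can be compared, which gives a planar system of constraints and the exponent $\sqrt k$.

The second idea overcomes this planarity. When clusters are nested, a component that is not attached to the rest of the graph still needs a face that reaches all of its clusters. We offer a family of such components two faces, which may be far apart, and whose extents are determined by two crossings. The whole family fits exactly when the two encoded values satisfy an inequality. No additional crossing is spent on the comparison.

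Definitions and tools are in Section~\ref{se:prelim}, and open problems are in Section~\ref{se:open}.

\section{Preliminaries}\label{se:prelim}

Throughout, $n$ denotes the number of vertices, and clustered graphs have $O(n)$ clusters. A clustered graph is \emph{flat} if only the root contains other clusters. Two clusters are \emph{unrelated} if neither contains the other.

We use the model of~\cite{source}. A \emph{drawing} of $C(G,T)$ consists of a drawing of $G$ and of a closed topological disk $R(\mu)$ for each cluster $\mu$. The vertices in $R(\mu)$ are exactly those of $\mu$, and $\mu\subseteq\nu$ implies $R(\mu)\subseteq R(\nu)$. Apart from common end-vertices, edges and disk boundaries meet only in finitely many proper crossings of two curves. Crossings are counted as follows.

\begin{description}
\item[Edge-edge.] Each crossing point of two edges counts once.
\item[Edge-region.] An edge that meets the boundary of $R(\mu)$ in $i$ points contributes $\lfloor i/2\rfloor$.
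\item[Region-region.] Two unrelated clusters $\mu$ and $\nu$ contribute the number of components of $R(\mu)\setminus R(\nu)$, minus one. This number is symmetric in $\mu$ and $\nu$.
\end{description}

Note that the disks of unrelated clusters may overlap at no cost. Our lower bounds allow for this. A drawing is \emph{laminar} if such disks are always disjoint.

A \emph{level graph} is a simple graph whose vertices have integer levels, with every edge joining two consecutive levels. In a \emph{level drawing} the $y$-coordinate of each vertex is its level and the edges are straight. Allowing $y$-monotone edges makes no difference, since straightening them does not increase the number of crossings.

A \emph{cross-cut} of a disk is a simple curve through its interior with both ends on its boundary. It cuts the disk into two disks. An edge of a drawing is \emph{even} if it crosses every other edge an even number of times. We need the following result of Pelsmajer, Schaefer, and \v{S}tefankovi\v{c}.

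\begin{lemma}[\cite{pss}]\label{le:even}
Every drawing of a graph in the plane can be replaced by a drawing with the same rotation system in which the edges that were even have no crossings.
\end{lemma}

\subsection{Source Problems}

An instance of \textsc{Grid Tiling with $\le$} consists of sets $S_{r,c}\subseteq[N]\times[N]$, for $r,c\in[\kappa]$, where $[N]=\{1,\dots,N\}$. A solution picks $(x_{r,c},y_{r,c})\in S_{r,c}$ so that $x_{r,c}\le x_{r,c+1}$ and $y_{r,c}\le y_{r+1,c}$ whenever these are defined. The problem is NP-hard and W[1]-hard with respect to $\kappa$, and ETH excludes running time $f(\kappa)N^{o(\kappa)}$~\cite{ms,book}.

An instance of \textsc{Partitioned Subgraph Isomorphism} consists of a pattern graph with $q$ edges and no isolated vertices, and of a host graph whose vertices are partitioned into one class for each pattern vertex. A solution picks one vertex from each class so that pattern edges are mapped to host edges. The problem is NP-hard and W[1]-hard with respect to $q$, as it generalizes \textsc{Clique}. ETH excludes running time $f(q)N^{o(q/\log q)}$, where $N$ is the size of the host~\cite{marx}.

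\subsection{Heavy Edges}

Both of our reductions first build an auxiliary graph with \emph{light} edges, which may be crossed, and \emph{heavy} edges, which may not. As is usual for crossing numbers~\cite{gj}, each heavy edge is then replaced by $W$ parallel copies. A crossing involves two objects, so a drawing with fewer than $W/2$ crossings leaves one object untouched in every group of $W$.

If the auxiliary graph has size $M$, the final instance will have $n\le c_0WM$ vertices, for a constant $c_0\ge1$, and the intended number of crossings will be $k\le M$. For fixed $0<\eps<1$ we set $W=\lceil(4c_0M^2)^{1/\eps}\rceil$. Then $n$ is polynomial in $M$, and
\begin{equation}\label{eq:gap}
W/2\ \ge\ 2c_0M^2W^{1-\eps}\ >\ k\,n^{1-\eps}.
\end{equation}

\section{Drawings with Few Crossings}\label{se:upper}

We begin with exhaustive search.

\begin{theorem}\label{th:xp}
Whether a clustered graph has a laminar drawing with $\alpha+\beta\le k$ can be decided in $n^{O(k+1)}$ time.
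\end{theorem}

\begin{proof}
In a laminar drawing each point belongs to a unique smallest cluster, so each edge $e$ traces a walk in $T$. If $e$ meets the boundary of $R(\mu)$ in $i\ge1$ points, the walk uses the arc of $T$ above $\mu$ exactly $i$ times. It therefore turns back on this arc at most $i-1\le2\lfloor i/2\rfloor$ times. Insert a dummy vertex at each such turn and at each edge-edge crossing, and assign it to the smallest cluster that contains it. There are at most $2k$ dummy vertices. Each resulting edge meets each boundary at most once, so the new drawing is c-planar.

The algorithm tries the $n^{O(k)}$ ways of choosing the dummy vertices, their edges, their order along the edges, and their clusters. Each choice determines $\alpha$ and $\beta$. For those with $\alpha+\beta\le k$, it tests c-planarity~\cite{ft,bfr}. A c-planar drawing gives the required drawing, after separating any two edges that only touch at a dummy vertex.
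\end{proof}

In~\cite[Theorem 2 and Corollary 1]{source} the worst-case value of $\beta$ in a $\dr{0,\beta,0}$-drawing is placed between $\Omega(n^2)$ and $O(n^3)$. The gap disappears if clusters are drawn as vertical strips. We use a layout that is familiar from point-set and simultaneous embedding~\cite{kw,ek}.

\begin{theorem}\label{th:beta}
Every clustered graph with a planar underlying graph has a laminar $\dr{0,\beta,0}$-drawing with $\beta\in O(n^2)$, which can be computed in polynomial time.
\end{theorem}

\begin{proof}
Give the vertices $x$-coordinates $1,\dots,n$ so that each cluster is consecutive. By subdividing each edge at most once we obtain a graph with a two-page book embedding~\cite{kw}. Use the positions along its spine as $y$-coordinates, and give the subdivision vertices $x$-coordinate $0$.

Draw an edge of the first page between positions $i$ and $i+d$ with two bends, at $(n+d,\,i+\frac1{3d})$ and $(n+d,\,i+d-\frac1{3d})$. For the second page replace $n+d$ by $-d$. Since edges on the same page do not interleave, this drawing is planar. Draw the clusters as nested or disjoint rectangles that are taller than the drawing of $G$. An edge of $G$ has at most four non-vertical segments, so it meets each rectangle's boundary at most eight times. There are $O(n^2)$ pairs of an edge and a cluster.
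\end{proof}

\begin{theorem}\label{th:approx}
Crossing minimization in level graphs has a randomized polynomial-time approximation algorithm with ratio $O(n\sqrt{\log n})$.
\end{theorem}

\begin{proof}
Let $m$ be the number of edges and let $k$ be the optimum. If $m\ge4n$, then $k\ge m^3/(64n^2)$ by the crossing lemma~\cite{acns}. Any level drawing then has at most $m^2\le16nk$ crossings. So assume $m<4n$.

For distinct vertices $u,u'$ on the same level, introduce a Boolean variable $x_{uu'}=\neg x_{u'u}$, meaning that $u$ is to the left of $u'$. For any two disjoint edges $uv$ and $u'v'$, with $u,u'$ on one level and $v,v'$ on the next, write the equation $x_{uu'}=x_{vv'}$. A level graph is level planar if and only if its system is satisfiable~\cite{rand,fpss,brs}.

An optimal drawing violates $k$ equations. The \textsc{Min UnCut} algorithm of~\cite{acmm} finds an assignment that violates $O(k\sqrt{\log n})$ of them. Delete one edge from each violated equation. The system of the remaining graph is satisfied, so we can draw this graph without crossings~\cite{jl}. Putting the deleted edges back costs at most $m$ crossings each.
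\end{proof}

\section{Lower Bounds for Level Graphs}\label{se:level}

Fix an instance of \textsc{Grid Tiling with $\le$}. A \emph{tile} is a tuple $(y,r,c,x)$ with $(x,y)\in S_{r,c}$. We construct a level graph $L$. Its levels are, from bottom to top:
\begin{itemize}
\item a level with a single vertex $s$;
\item $\kappa$ \emph{foot levels}, followed by \emph{valley levels} $v_1<\dots<v_\kappa$;
\item two consecutive levels for each tile, with the tiles in lexicographic order;
\item \emph{peak levels} $p_1<\dots<p_\kappa$, followed by $\kappa$ \emph{head levels};
\item a level with a single vertex $t$.
\end{itemize}
Graph $L$ consists of the following paths. Each has its own internal vertices.

\begin{description}
\item[Frame.] Two paths $F_1$ and $F_2$ rise from $s$ to $t$.
\item[Columns.] Column $c$ rises from the vertex of $F_2$ on the $c$-th foot level to the vertex of $F_1$ on the $c$-th head level.
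\item[Rows.] Row $r$ starts at the vertex of $F_1$ on level $v_r$, alternately rises to level $p_r$ and falls to level $v_r$, and ends at the vertex of $F_2$ on level $p_r$. It has $\kappa N+2$ rises. Those other than the first and the last are labeled by the pairs $(x,c)\in[N]\times[\kappa]$, in lexicographic order.
\end{description}

Between the two levels of a tile $(y,r,c,x)$ exactly two edges are light: the edge of column $c$, and the edge of rise $(x,c)$ of row $r$. We call them \emph{partners}. All other edges are heavy. Ignoring the levels, $L$ is planar, since the rows can be drawn inside the frame and the columns outside.

\begin{lemma}\label{le:level-yes}
If the instance has a solution, then $L$ has a level drawing with $\kappa^2$ crossings, all between partners.
\end{lemma}

\begin{proof}
Between levels $v_1$ and $p_\kappa$, draw $F_1$, columns $1,\dots,\kappa$, and $F_2$ on the vertical lines with abscissas $0,1,\dots,\kappa+1$. Below and above this range the columns can be continued to their end-vertices without crossings.

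We draw row $r$ as the graph of a continuous function $h_r$ on $[0,\kappa+1]$. Set $h_r(0)=v_r$ and $h_r(\kappa+1)=p_r$. For $c\in[\kappa]$, let $h_r(c)$ be halfway between the two levels of tile $(y_{r,c},r,c,x_{r,c})$. At abscissa $c$ the row has to be on its rise $(x_{r,c},c)$. Since $y_{r,c}\le y_{r+1,c}$, we have $h_1(c)<\dots<h_\kappa(c)$. Since $x_{r,c}\le x_{r,c+1}$, each row has to fall at least once between consecutive integers.

Divide $[c,c+1]$ into $\kappa+2$ phases. In phase $0$, every $h_r$ rises linearly to $p_r$. In phase $r\in[\kappa]$, function $h_r$ goes from $p_r$ to $v_r$, oscillating between these values as often as required, while the other functions are constant. In the last phase, every $h_r$ rises linearly from $v_r$ to $h_r(c+1)$.

The strict order of the functions is preserved in the first and last phases by linearity. In phase $r$, each row $r'<r$ rests at $v_{r'}<v_r$ and each row $r'>r$ rests at $p_{r'}>p_r$. Hence the rows are disjoint. Tilting the horizontal pieces slightly makes all edges $y$-monotone. Each row crosses each column once, at a pair of partners.
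\end{proof}

The converse holds however many pairs of partners cross. This is what produces the gap.

\begin{lemma}\label{le:level-no}
Suppose that $L$ has a drawing, not necessarily a level drawing, in which only partners cross and all rows and columns lie on the same side of the frame. Then the instance has a solution.
\end{lemma}

\begin{proof}
On the sphere, that side of the frame is a disk. The rows are pairwise disjoint cross-cuts of it, and so are the columns. Let $\Delta_c$ be the part cut off by column $c$ that has $s$ on its boundary. It contains the first vertex of every row and the columns $c'<c$. It contains neither the last vertex of a row nor a column $c'>c$.

Consider the first point along row $r$ that lies on column $c$. It is a crossing of partners, and their tile defines a pair $(x_{r,c},y_{r,c})\in S_{r,c}$. Row $r$ cannot reach column $c+1$ without crossing column $c$, so $x_{r,c}\le x_{r,c+1}$.

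The initial parts of the rows, up to their first points on column $c$, are disjoint cross-cuts of $\Delta_c$. They start on $F_1$ in the order $1,\dots,\kappa$, going toward the top vertex of column $c$. Hence they end on column $c$ in the same order, and $y_{r,c}\le y_{r+1,c}$.
\end{proof}

\begin{theorem}\label{th:level}
Fix $0<\eps<1$. Given a level graph whose underlying graph is planar and an integer $k$, consider the problem of distinguishing whether it has a level drawing with at most $k$ crossings or all its level drawings have more than $k\,n^{1-\eps}$ crossings. This problem is NP-hard and W[1]-hard with respect to $k$. Under ETH it cannot be solved in $f(k)\,n^{o(\sqrt k)}$ time.
\end{theorem}

\begin{proof}
Insert a new level between any two consecutive levels of $L$. Replace each light edge by one path of length two, and each heavy edge by $W$ such paths. The resulting graph $L^*$ is planar. Set $k=\kappa^2$.

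If the instance has a solution, drawing the copies side by side in Lemma~\ref{le:level-yes} gives $k$ crossings.

Conversely, suppose that $L^*$ has a level drawing with at most $k\,n^{1-\eps}$ crossings. By~\eqref{eq:gap}, each heavy edge has an uncrossed copy. These copies and the light edges form a drawing of $L$. Only partners cross in it, because the light edges of different tiles occupy disjoint ranges of heights. Each row and column joins $F_1$ to $F_2$ while staying strictly between the levels of $s$ and $t$, so it lies inside the frame. By Lemma~\ref{le:level-no}, the instance has a solution. The reduction takes polynomial time, and the three claims follow.
\end{proof}

\begin{theorem}\label{th:flat}
Theorem~\ref{th:level} also holds for $\dr{\alpha,0,0}$-drawings of flat clustered graphs with planar underlying graphs.
\end{theorem}

\begin{proof}
Take $L^*$ as the underlying graph. For each tile, form a cluster from the vertices on its two levels and on the level inserted between them. Add the cluster $\{s,t\}$.

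A level drawing with $k$ crossings extends to a $\dr{k,0,0}$-drawing. The cluster of a tile becomes a rectangle wider than the drawing, and the disk of $\{s,t\}$ goes around all the rectangles.

Conversely, take an $\dr{\alpha,0,0}$-drawing with $\alpha<W/2$ and extract a drawing of $L$ as before. A light edge lies inside the disk of its tile and outside the disks of the other tiles, so only partners cross. The drawing of $L$ meets $R(\{s,t\})$ in two disjoint cross-cuts, one through $s$ and one through $t$. Between them we can add an uncrossed curve from $s$ to $t$. No row or column can lie on the same side of the frame as this curve. Hence Lemma~\ref{le:level-no} applies.
\end{proof}

\section{Lower Bounds for Clustered Graphs}\label{se:clustered}

The goal of this section is the following theorem.

\begin{theorem}\label{th:main}
Fix $0<\eps<1$. Given a clustered graph whose underlying graph is a forest of stars and an integer $k$, consider the problem of distinguishing between the following cases:
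\begin{enumerate}
\item[(i)] there is an $\dr{\alpha,\beta,\gamma}$-drawing for all non-negative integers with $\alpha+\beta+\gamma=k$, and it can be taken to be laminar when $\gamma=0$;
\item[(ii)] every drawing has $\alpha+\beta+\gamma>k\,n^{1-\eps}$.
\end{enumerate}
This problem is NP-hard and W[1]-hard with respect to $k$. Under ETH it cannot be solved in $f(k)\,n^{o(k/\log k)}$ time.
\end{theorem}

The proof passes through a system of inequalities and then through a graph drawn in concentric rings.

\subsection{Chained Comparisons}

An instance of \textsc{Chained Comparisons} has functions $\varphi_j,\psi_j:[N]\to[N]$, for $j\in[J]$. It also has two partitions of $[J]$ into sequences, called the \emph{upper chains} and the \emph{lower chains}. A solution consists of values $u_j,l_j\in[N]$ such that:
\begin{itemize}
\item $\varphi_j(u_j)\ge\psi_j(l_j)$ for each $j$;
\item the values $u_j$ do not decrease along any upper chain; and
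\item the values $l_j$ do not decrease along any lower chain.
\end{itemize}

\begin{lemma}\label{le:chains}
\textsc{Partitioned Subgraph Isomorphism} reduces in polynomial time to \textsc{Chained Comparisons} with $J\le10q$.
\end{lemma}

\begin{proof}
Let $N$ be the size of the host, and name its vertices by numbers in $[N]$. Introduce a variable with range $[N]$ for each vertex and each edge of the pattern. Map its range onto the possible images of that vertex or edge in the host; we may assume that there is at least one. For each incidence in the pattern, require that the chosen vertex be the corresponding end of the chosen edge. This equality is expressed by two constraints of the form $\varphi(X)\ge\psi(Y)$. We have at most $3q$ variables and $4q$ constraints.

The upper chain of a variable $X$ lists the constraints that have $X$ on the left, and its lower chain lists those that have $X$ on the right. We add two constraints for each $X$. The first has $\varphi(x)=\psi(x)=x$; it is put first in the upper chain and last in the lower chain. The second has $\varphi(x)=\psi(x)=N+1-x$; it is put last in the upper chain and first in the lower chain. The conditions on these two chains now read
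\[
u_{\rm first}\le\dots\le u_{\rm last}\le l_{\rm first}\le\dots\le l_{\rm last}\le u_{\rm first}.
\]
They hold exactly when all occurrences of $X$ have the same value.
\end{proof}

\subsection{Staged Graphs}

\begin{definition}
A \emph{staged graph} has its vertices assigned to \emph{stages} $1,\dots,h$. Each edge lies within a stage or joins consecutive stages, and edges of the second kind are heavy.

A \emph{legal drawing} of it is a drawing on the sphere, together with disjoint simple closed curves $B_1,\dots,B_{h-1}$ that are nested in this order, such that:
\begin{itemize}
\item $B_i$ separates the vertices of stages $1,\dots,i$ from the others;
\item $B_i$ crosses each edge between stages $i$ and $i+1$ once, and meets no other edge; and
\item no heavy edge crosses another edge.
\end{itemize}
\end{definition}

We construct a staged graph $H$ from an instance of \textsc{Chained Comparisons}. Each stage will contain either no light edge or two of them, again called partners. In a legal drawing only partners can cross.

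From bottom to top, the stages are the \emph{bottom stage}, the \emph{lower blocks} $1,\dots,J$, the \emph{middle stage}, the \emph{upper blocks} $1,\dots,J$, and the \emph{top stage}. The blocks consist of the following stages, also listed from bottom to top.
\begin{itemize}
\item Lower block $j$ starts with a stage $T^-_j$. Then, for $y=1,\dots,N$, it has a stage $I^-_{j,y}$, a stage $S^-_{j,x}$ for each $x$ with $\psi_j(x)=y$, and a stage $D^-_{j,y}$.
\item Upper block $j$ has, for $y=1,\dots,N$, a stage $I^+_{j,y}$, a stage $D^+_{j,y}$, and a stage $S^+_{j,x}$ for each $x$ with $\varphi_j(x)=y$. It ends with a stage $T^+_j$.
\end{itemize}
Writing $<$ for the order of the stages, we have
\begin{align}
D^+_{j,y}<S^+_{j,x}&\iff y\le\varphi_j(x), &
S^-_{j,x}<D^-_{j,y}&\iff \psi_j(x)\le y,\label{eq:lid}\\
I^+_{j,w}<D^+_{j,y}&\iff w\le y, &
D^-_{j,y}<I^-_{j,w}&\iff y<w.\label{eq:item}
\end{align}

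A path that \emph{rises} or \emph{falls} visits the stages between those of its ends in order, and has exactly one edge within each of them. Each path below has its own internal vertices, and its edges are heavy unless stated otherwise.

\begin{description}
\item[Frame.] There are a vertex $s$ in the bottom stage, a vertex $t$ in the top stage, and a cycle $Z$. Three vertices $z,z',z''$ of $Z$ lie in the middle stage. Each is joined to $s$ by a falling path and to $t$ by a rising path. Every chain is given its own subpath of $Z$, which avoids $z,z',z''$. Apart from the pockets defined next, $Z$ lies in the middle stage.

\item[Upper chains.] The subpath of an upper chain $(j_1,\dots,j_d)$ contains, in this order, the middle-stage vertices
\[
a,\ \ b_{j_1},c_{j_1},e_{j_1},\ \ \dots,\ \ b_{j_d},c_{j_d},e_{j_d},\ \ a'.
\]
For each $j$ in the chain:
\begin{itemize}
\item the \emph{pocket} is the part of $Z$ between $b_j$ and $c_j$, which falls to stage $T^-_j$ and rises back;
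\item the \emph{post} rises from $c_j$ to $t$;
\item the \emph{spoke} falls from $c_j$ to $s$; and
\item the \emph{lid} rises from $b_j$ to the top stage and then falls to $e_j$.
\end{itemize}
The \emph{selector} of the chain is a path from $a$ to $a'$ made of $Nd$ \emph{arches}. Each arch rises from the middle stage to the top stage and falls back. The arches are labeled by the pairs $(x,i)\in[N]\times[d]$, in lexicographic order.

Let $j=j_i$. The partners in stage $D^+_{j,y}$ are the edge of post $j$ and the edge of the rising half of lid $j$. The partners in stage $S^+_{j,x}$ are the edge of post $j$ and the edge of the rising half of arch $(x,i)$.

\item[Lower chains.] These are built in the same way, upside down. Pocket $j$ rises to $T^+_j$, posts fall to $s$, spokes rise to $t$, and lids and arches reach the bottom stage. The partners lie in stages $D^-_{j,y}$ and $S^-_{j,x}$, on the posts and on the falling halves of the lids and arches.

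\item[Items.] For each $j\in[J]$ and $w\in[N]$, \emph{item} $(j,w)$ is a path that rises from stage $I^-_{j,w}$ to stage $I^+_{j,w}$. It is a connected component by itself.
\end{description}

Informally, a selector chooses a value by crossing a post. This limits the height at which the lid can close the pocket. The items with index $j$ must then be shared between the upper and the lower pocket with that index.

\begin{lemma}\label{le:staged-yes}
If the instance has a solution, then $H$ has a legal drawing with exactly $4J$ crossings, in which no edge is crossed twice.
\end{lemma}

\begin{proof}
Choose $y_j$ with $\varphi_j(u_j)\ge y_j\ge\psi_j(l_j)$. View the sphere as a vertical cylinder whose two ends are contracted to $s$ and $t$, and view the stages as horizontal bands. Cycle $Z$ runs horizontally around the cylinder, except at the pockets. The paths at $z,z',z''$ are vertical. Each chain is drawn within the horizontal range of its subpath of $Z$, so different chains do not interfere. We describe an upper chain; lower chains are symmetric.

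Draw post $j$ vertically. Draw pocket $j$ as a V whose right side runs vertically below $c_j$, and draw the spoke just to the right of that side. Draw lid $j$ as an inverted V whose rising half crosses the post in stage $D^+_{j,y_j}$.

For $j=j_i$, draw arch $(u_j,i)$ as a wider inverted V that lies strictly above the lid, and whose rising half crosses the post in stage $S^+_{j,u_j}$. This is possible because $D^+_{j,y_j}<S^+_{j,u_j}$ by~\eqref{eq:lid}. Since $u_{j_1}\le\dots\le u_{j_d}$, these $d$ arches are distinct and occur along the selector in the order of the posts. Draw the other arches as narrow inverted V's before, between, and after them. Consecutive arches meet slightly above $Z$. Each of the $2J$ posts is now crossed exactly twice, and there are no other crossings.

It remains to place the items. If $w\le y_j$, draw item $(j,w)$ vertically, just to the left of the line through upper post $j$. Its lower end is above $T^-_j$, and its upper end is below $D^+_{j,y_j}$ by~\eqref{eq:item}. Hence it fits between the pocket and the lid. If $w>y_j$, draw it next to lower post $j$ in the same way. It fits because it starts above $D^-_{j,y_j}$, by~\eqref{eq:item}, and ends below $T^+_j$.
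\end{proof}

\begin{lemma}\label{le:staged-no}
If $H$ has a legal drawing, with any number of crossings, then the instance has a solution.
\end{lemma}

\begin{proof}
Recall that every crossing is between a post and either its lid or its selector. In particular, each path of the construction is a simple curve.

\medskip\noindent\textbf{The two sides of $Z$.}
Both $s$ and $t$ are joined to $z,z',z''$ by uncrossed paths. They lie on opposite sides of $Z$, as otherwise an additional vertex on the other side would complete a plane $K_{3,3}$. Let $\Delta^+$ be the disk bounded by $Z$ that contains $t$, and let $\Delta^-$ be the other one.

Consider an upper chain. Its posts end at $t$, so they lie in $\Delta^+$. Spoke $j$ and the path from $s$ to $z$ form an uncrossed cross-cut of $\Delta^-$, which separates $b_j$ from $e_j$ and $a$ from $a'$. Hence the lids and the selector also lie in $\Delta^+$.

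\medskip\noindent\textbf{Reading the values.}
Post $j_i$ and the path from $t$ to $z$ form a cross-cut of $\Delta^+$. It separates $a$ from $a'$ and from the later posts of the chain. The selector therefore crosses every post of its chain, and it first meets them in the order $j_1,\dots,j_d$. Let $\pi_j$ be its first point on post $j$. This point lies in some stage $S^+_{j,u_j}$, which defines $u_j$. By the order of the arches, $u_{j_1}\le\dots\le u_{j_d}$.

\medskip\noindent\textbf{Closing the pockets.}
The selector from $a$ to $\pi_j$, followed by post $j$ from $\pi_j$ down to $c_j$, is a cross-cut of $\Delta^+$ that separates $b_j$ from $e_j$. Let $\rho_j$ be the first point of lid $j$ on this cross-cut. The lid cannot cross the selector, so $\rho_j$ lies on the post, between $c_j$ and $\pi_j$. Its stage is some $D^+_{j,y_j^+}$, and~\eqref{eq:lid} gives
\begin{equation}\label{eq:up}
y_j^+\le\varphi_j(u_j).
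\end{equation}
The pocket, the lid from $b_j$ to $\rho_j$, and the post from $\rho_j$ to $c_j$ form a simple closed curve. Let $P_j^+\subseteq\Delta^+$ be the disk that it bounds. This disk does not contain $s$. Nor does it contain $t$, since the path from $t$ to $z$ avoids its boundary.

We claim that every vertex in $P_j^+$ has its stage between $T^-_j$ and $D^+_{j,y_j^+}$. The boundary of $P_j^+$ stays within these stages. The part of the sphere occupied by the stages below $T^-_j$ is connected, contains $s$, and avoids this boundary, so it is disjoint from $P_j^+$. The same argument, with $t$ in place of $s$, applies to the stages above $D^+_{j,y_j^+}$. This proves the claim.

Symmetrically, the lower chains give values $l_j$ that do not decrease along them, numbers
\begin{equation}\label{eq:down}
y_j^-\ge\psi_j(l_j),
\end{equation}
and disks $P_j^-\subseteq\Delta^-$ whose vertices have their stages between $D^-_{j,y_j^-}$ and $T^+_j$.

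\medskip\noindent\textbf{Locating the items.}
Item $(j,w)$ is uncrossed, so it lies in $\Delta^+$ or in $\Delta^-$. Suppose that it lies in $\Delta^+$. Join its lower end to $s$ by a curve that stays strictly below the middle stage, and follow this curve until it first meets $Z$. The only parts of $Z$ below the middle stage are the upper pockets. The curve thus arrives at some upper pocket $i$, and it does so from inside $P_i^+$. Before that it cannot have met the boundary of $P_i^+$, because upper lids and posts do not go below the middle stage. Hence the lower end of the item lies in $P_i^+$, and so does the whole item.

By the claim, $T^-_i<I^-_{j,w}$ and $I^+_{j,w}<D^+_{i,y_i^+}$. The first inequality gives $i\le j$ and the second gives $j\le i$. Thus $i=j$, and $w\le y_j^+$ by~\eqref{eq:item}.

If instead the item lies in $\Delta^-$, the same argument places it in some $P_i^-$. Then $D^-_{i,y_i^-}<I^-_{j,w}$ and $I^+_{j,w}<T^+_i$. Again $i=j$, and now $w>y_j^-$.

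Apply this to $w=y_j^-$. The second case is impossible, so $y_j^-\le y_j^+$. Together with~\eqref{eq:up} and~\eqref{eq:down}, this gives $\psi_j(l_j)\le\varphi_j(u_j)$ for every $j$.
\end{proof}

\subsection{From Stages to Clusters}

We now turn $H$ into a clustered graph $C(G,T)$. To represent edges we use the gadget of~\cite[Theorem 6]{source}.

Let $uv$ be an edge of $H$, where the stage of $u$ is at most that of $v$. A \emph{strand} for $uv$ consists of two new vertices $u'$ and $v'$, both in the stage of $u$, of the edges $uu'$ and $v'v$, and of the cluster $\{u',v'\}$. We call this cluster the \emph{link} of the strand. Replace each light edge by one strand and each heavy edge by $W$ strands.

Next, add clusters $\mu_{i,r}$, for $1\le i<h$ and $r\in[W]$, nested in the lexicographic order of $(i,r)$. Cluster $\mu_{i,r}$ consists of all vertices of stages $1,\dots,i$, of the preceding cluster of this sequence, and of one new isolated vertex.

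Each link is contained in or disjoint from each $\mu_{i,r}$, so the clusters form a tree. Graph $G$ is a forest of stars, some of which are single vertices, and it has $O(W|H|)$ vertices.

\begin{lemma}\label{le:cluster-yes}
Suppose that $H$ has a legal drawing with exactly $k$ crossings, in which no edge is crossed twice. Then $C(G,T)$ is in case (i) of Theorem~\ref{th:main}.
\end{lemma}

\begin{proof}
Put the point at infinity in the top stage. Draw the strands of each edge side by side along its curve, with each link as a short thin disk in its stage. Replace each $B_i$ by $W$ parallel curves, which bound the clusters $\mu_{i,r}$, and put each isolated vertex just inside its curve.

Each crossing now involves two strands that have no other crossing. On each of them, we may slide the link onto the crossing or keep it away. We obtain one edge-edge, one edge-region, or one region-region crossing, according to whether zero, one, or two links are placed there. Unrelated disks meet only in the last case.
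\end{proof}

\begin{lemma}\label{le:cluster-no}
If $C(G,T)$ has a drawing with $\alpha+\beta+\gamma<W/2$, then $H$ has a legal drawing.
\end{lemma}

\begin{proof}
Call an edge or a cluster \emph{clean} if it takes part in no counted crossing. Fewer than $W$ objects are not clean. For each heavy edge of $H$, choose a strand whose edges and link are all clean. For each light edge, choose its only strand. Complete each chosen strand by a curve from $u'$ to $v'$ in the interior of the disk of its link, in general position. This gives a drawing of $H$.

For each $i$, choose a clean cluster $\mu_{i,r}$ and let $B_i$ be its boundary. The curves $B_i$ are nested. Among the edges of $G$, curve $B_i$ meets exactly those between stages $i$ and $i+1$, once each. Turn its crossing points with these edges of the chosen strands into vertices, and regard $B_i$ as a cycle through them. Let $H^+$ be the resulting graph. It is connected, since the frame meets every $B_i$ and each item meets some $B_i$.

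Disks may overlap at no cost, so this drawing need not be legal. We show, however, that all edges of $H^+$ other than the light ones are even. We use the following observation.

\begin{quote}
Let $R$ and $R'$ be disks such that $R\setminus R'$ is connected. Let $\sigma\subseteq R$ be a curve with both ends outside $R'$, and let $\sigma'\subseteq R'$ be a curve with both ends outside $R$. Then $\sigma$ and $\sigma'$ cross an even number of times.
\end{quote}

To see this, close $\sigma$ by a curve in $R\setminus R'$, which avoids $\sigma'$. Close $\sigma'$ by a curve outside $R$, which avoids the first closed curve. Two closed curves in the plane cross an even number of times.

Consider two distinct chosen strands, one of which belongs to a heavy edge. Their edges do not cross, and the edges of each avoid the link of the other. The two curves inside the links cross evenly, by the observation.

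Next, consider an edge $\sigma$ of the cycle $B_i$. It can be crossed only by curves inside links. If a link belongs to $\mu_{i,r}$, its curve lies in the interior of $R(\mu_{i,r})$ and avoids $\sigma$. Otherwise the link lies in a stage above $i$. The ends of $\sigma$ lie on clean edges of strands whose own links are in stage $i$, so they are outside the disk of the link in question. Since $\mu_{i,r}$ is clean, the observation applies again.

Finally, the two parts into which $B_i$ divides a chosen strand lie on opposite sides of $B_i$ and do not cross. Any self-crossing of an edge of $H^+$ can be smoothed without affecting rotations or other crossings. Thus all edges other than the light ones are even.

By Lemma~\ref{le:even}, we can redraw $H^+$ with the same rotation system so that only light edges have crossings. Each $B_i$ is now an uncrossed cycle. Since $H^+$ is connected, the side of $B_i$ on which a vertex lies is determined by the rotations at the vertices of $B_i$. At each of them, the edge toward stage $i$ leaves on one side of $B_i$, and the edge toward stage $i+1$ leaves on the other. Hence the cycles are nested and separate the stages as required, and the drawing of $H$ is legal.
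\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Given an instance of \textsc{Partitioned Subgraph Isomorphism}, apply Lemma~\ref{le:chains}, construct $H$ and $C(G,T)$, and set $k=4J\le40q$. This takes polynomial time.

If the instance has a solution, Lemmas~\ref{le:staged-yes} and~\ref{le:cluster-yes} give case (i). Otherwise, by Lemmas~\ref{le:staged-no} and~\ref{le:cluster-no}, every drawing has at least $W/2$ crossings, and~\eqref{eq:gap} gives case (ii). Since $k\in O(q)$ and $n$ is polynomial in the size of the instance, all three claims follow.
\end{proof}

\begin{corollary}\label{co:approx}
Fix $\eps>0$. Consider the problems of minimizing $\alpha+\beta+\gamma$ over all drawings, $\alpha$ over $\dr{\alpha,0,0}$-drawings, $\beta$ over $\dr{0,\beta,0}$-drawings, and $\gamma$ over $\dr{0,0,\gamma}$-drawings. Even for forests of stars, none of them can be approximated within $n^{1-\eps}$ in polynomial time, unless $\mathrm{P}=\mathrm{NP}$, or in $f(\mathrm{OPT})\,n^{O(1)}$ time for a computable $f$, unless $\mathrm{FPT}=\mathrm{W[1]}$.
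\end{corollary}

\begin{proof}
We may assume that $f$ is non-decreasing. Run the algorithm for the time that it needs when $\mathrm{OPT}\le k$. It returns a drawing with at most $k\,n^{1-\eps}$ crossings in case (i) of Theorem~\ref{th:main}, and it cannot do so in case (ii).
\end{proof}

\section{Open Problems}\label{se:open}

We have shown that the polynomial-time tests for clustered and level planarity extend neither to fixed-parameter algorithms nor to good approximations for crossing minimization. Several questions remain.

First, for level graphs the best approximation ratio has exponent $1$, whereas for clustered graphs we only know that the exponent for $\alpha$, $\beta$, and $\alpha+\beta+\gamma$ lies between $1$ and $2$. Second, Theorem~\ref{th:xp} does not cover region-region crossings, because such a crossing divides the vertices of two clusters in a way that cannot be guessed in polynomial time. We do not know whether the existence of a $\dr{0,0,1}$-drawing can be tested efficiently. Third, the items of Section~\ref{se:clustered} have no counterpart in level graphs, where a separate component can always be drawn to one side. This leaves room for an algorithm that finds a level drawing with $k$ crossings in $f(k)\,n^{O(\sqrt k)}$ time.

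\end{document}
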